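\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Minimal force required for the Ba\~{n}ados-Silk-West effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ba\~{n}ados-Silk-West (BSW) effect needs a fine-tuned particle, one that
approaches the horizon while $X=E-\omega L$ tends to zero from above.
Existing conditions for such motion under an unspecified force assume
power-law trajectories. We drop this assumption and find how large the force
must be. The motion may be nonequatorial and nonmonotonic, and the force may
depend on time. Apart from one borderline case, we obtain the exact threshold
for the radial force at every regular stationary axially symmetric horizon of
the standard types. For the extremal Kerr-Newman black hole with
$\chi=J/M^{2}<1/2$, a fine-tuned worldline with proper acceleration at most
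$\alpha$ exists if and only if
$\alpha\geq\alpha_{\ast}=(1+\sqrt{1-4\chi^{2}})/2M$. At $\chi=1/2$ the
threshold jumps to zero. Below the threshold, the collision energy of
particles sent in from a fixed distance with bounded initial data is uniformly
bounded. Its largest value grows as $(\alpha_{\ast}-\alpha)^{-1}$. Fine-tuned
particles of negative energy, which are forbidden in free fall, appear at the
threshold $1/(M\sqrt{1+\chi^{2}})$.
\end{abstract}

\maketitle

\section{Introduction}

Two particles that meet near a black hole horizon can have an arbitrarily
large center of mass energy $E_{c.m.}$ if one of them is fine-tuned
\cite{ban}. This BSW effect was found for geodesics of the extremal Kerr
metric, and it has an electrostatic version \cite{jl}. Forces of unspecified
nature were introduced in \cite{tz13,tz14}. Scenarios with a finite force were
then classified for general horizons \cite{force23}, for near-fine-tuned
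particles \cite{near24} and for nonequatorial motion \cite{noneq25}.
Accelerated circular orbits in spherical symmetry were treated in
\cite{circ26}.

The work closest to the present one is that of Ovcharenko and Zaslavskii
\cite{oz24}. They observed that a zero of $X$ on the horizon is not enough,
because $X$ must be positive outside. For equatorial motion they distinguished
seven cases, according to the terms that dominate in $dX/dr$, and gave sign
conditions for the leading coefficient of $X$ in each. They also showed that a
free fine-tuned particle in the Kerr-Newman metric cannot have negative
energy.

Two questions remain. First, sign conditions do not guarantee that a
trajectory exists. In the extremal Reissner-Nordstr\"{o}m metric any outward
force satisfies them, although a radially falling charge can be fine-tuned
only if the charge exceeds the mass \cite{jl,tz13}. So the magnitude of the
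force matters. Second, the classifications in
\cite{force23,near24,noneq25,oz24} assume power expansions for the parameters
of the particle. They cannot exclude that a weaker force succeeds by making
the particle oscillate, change latitude or gain angular momentum without
limit.

Our goal is to find the smallest force over all timelike worldlines. The
answer contains the known kinematic restrictions on free particles
\cite{hk,z12,hb} as the case of zero threshold. Restrictions for the Lorentz
force were obtained in \cite{hb}. The extremal acceleration among circular
orbits is also known \cite{sem,page}. We prove that its horizon limit cannot
be improved by any other motion, and we bound the collision energy for all
weaker forces.

In Section \ref{setup} we write the equations of motion and replace the seven
cases of \cite{oz24} by one necessary and sufficient condition. In Section
\ref{general} we derive the threshold, and in Section \ref{particular} we
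evaluate it for the Kerr-Newman metric. Section \ref{types} deals with
collision energies, subcritical particles and negative energies. Section
\ref{horizons} collects the results by type of horizon.

\section{General setup\label{setup}}

We consider test particles in the metric
\begin{equation}
ds^{2}=-N^{2}dt^{2}+g_{\varphi}(d\varphi-\omega dt)^{2}+\frac{dr^{2}}{A}
+g_{\theta}d\theta^{2},
\end{equation}
which depends only on $r,\theta$ and is regular on the axis. With $v=r-r_{h}$
we write
\begin{equation}
N^{2}=v^{p}K,\qquad A=v^{q}B,\qquad \omega=\omega_{H}+v^{k}\Omega .
\end{equation}
Here $p,q,k$ are positive integers and $\omega_{H}$ is constant. The functions
$K$, $B$, $g_{\theta}$, $g_{\varphi}/\sin^{2}\theta$ are positive. They and
$\Omega$ are smooth in $v$ and on the sphere, up to and including $v=0$. The
horizon values of $K,B,\Omega$ are denoted $\kappa_{p},A_{q},\omega_{k}$.

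As in \cite{oz24}, a horizon is nonextremal ($p=q=1$), extremal ($p\geq2$,
$q=2$) or ultraextremal ($p\geq2$, $q\geq3$). We call it regular if
\begin{equation}
2k\geq p-q+2,\qquad \partial_{\theta}\omega=O(N^{2}),\qquad
\partial_{\theta}\ln(N^{2}A)=O(N^{2}).  \label{reg}
\end{equation}
These conditions are taken from \cite{reg22,force23,noneq25} and are assumed
throughout.

The energy $E=-u_{t}$ and the angular momentum $L=u_{\varphi}$ are taken per
unit mass and need not be conserved. In the orthonormal frame of zero angular
momentum observers \cite{72}, with the order $(t,r,\theta,\varphi)$, every
future-directed four-velocity has the form
\begin{equation}
u^{(a)}=(U,V,w,j),\qquad U=\Gamma\cosh\psi,\quad V=-\Gamma\sinh\psi,\quad
\Gamma=\sqrt{1+w^{2}+j^{2}},
\end{equation}
where $j=L/\sqrt{g_{\varphi}}$. A dot will denote the derivative with respect
to the proper time $\tau$. Then
\begin{equation}
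X=E-\omega L=N\Gamma\cosh\psi,\qquad \dot{v}=-\sqrt{A}\,\Gamma\sinh\psi .
\label{X}
\end{equation}
Both the forward-in-time condition and the reality of the radial velocity are
built into this parametrization. Inward motion corresponds to $\psi>0$.

We call an exterior worldline \textit{fine-tuned} if $v\rightarrow0$ and
$X\rightarrow0$ at the end of its finite or infinite interval of proper time.
We assume only that the four-velocity is locally Lipschitz in $\tau$. Thus the
force may be switched on and off, and the equations below hold almost
everywhere.

Let $a^{(a)}$ be the four-acceleration and $|a|$ its norm. By the
\textit{radial force} per unit mass we mean
\begin{equation}
f=a^{(t)}\sinh\psi+a^{(r)}\cosh\psi .
\end{equation}
This is the projection of the acceleration on the outward unit vector
$n=(-\sinh\psi,\cosh\psi,0,0)$, which is orthogonal to $u$. Hence
$|f|\leq|a|$. Bounded frame components, as required in \cite{force23,oz24},
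imply bounded $|a|$.

With $D_{r}=\sqrt{A}\,\partial_{r}$ and
$D_{\theta}=g_{\theta}^{-1/2}\partial_{\theta}$, put
\begin{gather}
\lambda=D_{r}\ln N,\qquad \nu=D_{\theta}\ln N,\qquad
\zeta=D_{\theta}\ln(N\sqrt{A}),  \notag \\
\beta=-\frac{\sqrt{g_{\varphi}}}{N}D_{r}\omega,\qquad
\tilde{\beta}=-\frac{\sqrt{g_{\varphi}}}{N}D_{\theta}\omega, \\
\mu=D_{r}\ln\sqrt{g_{\varphi}},\qquad
\tilde{\mu}=D_{r}\ln\sqrt{g_{\theta}},\qquad S=\mu j^{2}+\tilde{\mu}w^{2}.
\notag
\end{gather}
The equations
$\dot{u}_{\mu}=a_{\mu}-\frac12u_{\rho}u_{\sigma}\partial_{\mu}g^{\rho\sigma}$
become
\begin{eqnarray}
\dot{U} &=&a^{(t)}-U(\lambda V+\nu w)+j(\beta V+\tilde{\beta}w), \\
\dot{V} &=&a^{(r)}-\lambda U^{2}+\beta jU+S+(\zeta-\nu)Vw, \\
\dot{w} &=&a^{(\theta)}-\nu\Gamma^{2}-\zeta V^{2}+\tilde{\beta}jU
-\tilde{\mu}Vw+j^{2}D_{\theta}\ln\sqrt{g_{\varphi}},  \label{w} \\
\dot{L} &=&\sqrt{g_{\varphi}}\,a^{(\varphi)}.  \label{L}
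\end{eqnarray}
Now use $\Gamma^{2}\dot{\psi}=V\dot{U}-U\dot{V}$,
$\Gamma\dot{\Gamma}=U\dot{U}-V\dot{V}$ and $a_{\mu}u^{\mu}=0$. This gives two
exact equations,
\begin{eqnarray}
\Gamma\dot{\psi} &=&(\lambda\Gamma^{2}-S)\cosh\psi-\beta j\Gamma-f
+w\sinh\psi\,(\zeta\Gamma\cosh\psi-\tilde{\beta}j),  \label{psi} \\
\frac{\dot{\Gamma}}{\Gamma} &=&\frac{wa^{(\theta)}+ja^{(\varphi)}}{\Gamma^{2}}
-\nu w+\frac{S\sinh\psi}{\Gamma}
+\frac{w}{\Gamma}(\tilde{\beta}j\cosh\psi-\zeta\Gamma\sinh^{2}\psi).
\label{Gam}
\end{eqnarray}
Both extend to the axis by continuity. The force enters (\ref{psi}) only
through $f$.

\subsection{Fixed polar angle: an exact criterion}

Let $w=0$, which includes the equatorial motion of \cite{oz24}. The vectors
$n$, $(0,0,1,0)$ and $(j\cosh\psi,-j\sinh\psi,0,\Gamma)$ are then orthonormal
and orthogonal to $u$, so
\begin{equation}
|a|^{2}=f^{2}+(a^{(\theta)})^{2}+(a^{(\varphi)}/\Gamma)^{2}.  \label{norm}
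\end{equation}
By (\ref{psi}), the radial force on a circular orbit is
\begin{equation}
f_{c}=\lambda\Gamma^{2}-\mu j^{2}-\beta j\Gamma .  \label{fc}
\end{equation}
For a falling particle ($\psi>0$) put $Z=N(\cosh\psi-1)$. Equations (\ref{X})
and (\ref{psi}) give the linear equation
\begin{equation}
\sqrt{A}\,\frac{dZ}{dv}=\frac{\mu j^{2}}{\Gamma^{2}}Z
+\frac{N}{\Gamma^{2}}(f-f_{c}).
\end{equation}
Its integrating factor is determined by
$G=\exp\int_{0}^{v}(j/\Gamma)^{2}\partial_{r}\ln\sqrt{g_{\varphi}}\,dv$, and
$G=1+O(v)$ for any $L(v)$. The solution has a finite horizon value $Z_{H}$
exactly when the following integral converges, and then
\begin{equation}
Z=G\,[Z_{H}+I(v)],\qquad
I(v)=\int_{0}^{v}\frac{N\,(f-f_{c})}{G\,\Gamma^{2}\sqrt{A}}\,dv .  \label{I}
\end{equation}
Every solution with $Z>0$ defines a worldline, with $X=\Gamma(N+Z)$. We
conclude:

\textbf{Statement 1.} \textit{Let $f(v)$ and a bounded $L(v)$ be given. A
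fine-tuned particle falling at a fixed polar angle with these data exists if
and only if $I(v)$ converges and is positive for all small $v>0$.}

This condition expresses $X>N\Gamma$, which is stronger than $X>0$, and it
requires no comparison of exponents. For constant $L$ in spherical symmetry,
an integral for $X$ and the role of $f-f_{c}$ at turning points appear in
\cite{circ26}.

\section{General case\label{general}}

\subsection{The threshold function}

Put $\lambda_{0}=p\sqrt{A}/2v$, so that $\lambda=\lambda_{0}(1+O(v))$. Its
horizon limit $\lambda_{H}(\theta)$ is infinite for a nonextremal horizon,
equals $p\sqrt{A_{2}}/2$ for an extremal one, and vanishes for an
ultraextremal one. For $q\leq2$, Eq. (\ref{reg}) gives $k\geq p/2$, so the
ratio of frame dragging to attraction has a finite limit,
\begin{equation}
b(\theta)=\lim_{v\rightarrow0}\frac{|\beta|}{\lambda_{0}}=
\begin{cases}
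|\omega_{k}|\sqrt{g_{\varphi H}/\kappa_{p}}, & k=p/2, \\
0, & k>p/2.
\end{cases}
\end{equation}
We write $b_{\max}=\max_{\theta}b$. By (\ref{reg}), $\kappa_{p}A_{q}$ does not
depend on $\theta$, and neither does $\omega_{k}$ when $k=p/2$.

For an extremal horizon define
\begin{equation}
\mathcal{A}(\theta)=
\begin{cases}
\frac12\lambda_{H}\left(1+\sqrt{1-b^{2}}\right), & b\leq1, \\
0, & b>1,
\end{cases}
\qquad \alpha_{\ast}=\min_{\theta}\mathcal{A}(\theta).  \label{thr}
\end{equation}
Set $\alpha_{\ast}=\infty$ for nonextremal horizons and $\alpha_{\ast}=0$ for
ultraextremal ones. We shall use the identity
\begin{equation}
\inf_{0\leq z<1}\frac{1-bz}{1-z^{2}}=\frac{1+\sqrt{1-b^{2}}}{2},\qquad
0\leq b\leq1.  \label{inf}
\end{equation}
Indeed, for $z=\tanh\vartheta$ the fraction equals
$(1+\cosh2\vartheta-b\sinh2\vartheta)/2$. If $b<1$ it is smallest at
$\tanh2\vartheta=b$. If $b=1$ it decreases to $1/2$.

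\subsection{A monotonic quantity\label{mono}}

Let $q\leq2$. Introduce
\begin{equation}
x=v^{p/2},\qquad y=x\cosh\psi=\frac{X}{\Gamma\sqrt{K}},\qquad
d\sigma=\lambda_{0}\Gamma\,d\tau ,
\end{equation}
and let a prime denote $d/d\sigma$. Equations (\ref{X}) and (\ref{psi}) read
\begin{equation}
x^{\prime}=-x\sinh\psi,\qquad \psi^{\prime}=\cosh\psi-h+R,\qquad
h=\frac{\beta}{\lambda_{0}}\frac{j}{\Gamma}+\frac{f}{\lambda_{0}\Gamma^{2}},
\label{red}
\end{equation}
where
\begin{equation}
R=\left(\frac{\lambda}{\lambda_{0}}-1-\frac{S}{\lambda_{0}\Gamma^{2}}\right)
\cosh\psi+\frac{w}{\Gamma}\frac{\sinh\psi}{\lambda_{0}}
\left(\zeta\cosh\psi-\tilde{\beta}\frac{j}{\Gamma}\right).
\end{equation}

The first bracket is $O(v)$, since $\mu/\lambda_{0}$ and
$\tilde{\mu}/\lambda_{0}$ are $O(v)$ and $|w|,|j|<\Gamma$. By (\ref{reg}),
$\zeta=O(x^{2})$ and $\tilde{\beta}=O(x)$, so the second bracket is
$O(x(1+y))$. Finally, $x/\lambda_{0}=O(v)$ because $p\geq q$. Therefore, as
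long as $y$ does not exceed some constant $\bar{y}$,
\begin{equation}
|R|\leq C_{1}v\cosh\psi ,  \label{R}
\end{equation}
where $C_{1}$ depends only on the metric and $\bar{y}$. In particular, it does
not depend on $w$ or $j$.

Suppose that $f\leq\alpha$ with $\alpha\geq0$. For $z=\sqrt{1-\Gamma^{-2}}$ we
have $|j|/\Gamma\leq z$ and $\Gamma^{-2}=1-z^{2}$. Hence
\begin{equation}
h\leq\eta+\delta(v),\qquad
\eta=\max_{\theta,\ 0\leq z\leq1}
\left[b(\theta)z+\frac{\alpha(1-z^{2})}{\lambda_{H}(\theta)}\right].
\label{eta}
\end{equation}
Here $\delta(v)$ is nondecreasing and tends to zero with $v$. For $p=q=2$ it
is $O(v)$. For a nonextremal horizon $\eta=0$. By (\ref{inf}),
\begin{equation}
\eta<1\quad\Longleftrightarrow\quad b_{\max}<1\ \text{ and }\
\alpha<\alpha_{\ast}.  \label{equiv}
\end{equation}

Take any $\eta_{1}>\eta$, and choose $v_{\ast}>0$ so small that
\begin{equation}
C_{1}v_{\ast}<1,\qquad \eta+\delta(v_{\ast})\leq(1-C_{1}v_{\ast})\eta_{1}.
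\label{vstar}
\end{equation}
Then for $v\leq v_{\ast}$,
\begin{equation}
\psi^{\prime}\geq(1-C_{1}v)(\cosh\psi-\eta_{1}).  \label{ineq}
\end{equation}
Suppose that at some moment
\begin{equation}
v\leq v_{\ast},\qquad \psi\geq0,\qquad \cosh\psi>\eta_{1}.  \label{trap}
\end{equation}
By (\ref{ineq}), $\psi$ increases and $v$ decreases from then on, so
(\ref{trap}) persists. Define
\begin{equation}
W=x\,(\cosh\psi-\eta_{1})\,e^{-pC_{1}v/2}.
\end{equation}
Since $v^{\prime}=-(2/p)v\sinh\psi$, we obtain
\begin{equation}
(\ln W)^{\prime}=\sinh\psi
\left[\frac{\psi^{\prime}}{\cosh\psi-\eta_{1}}-1+C_{1}v\right]\geq0.
\end{equation}
Let $W_{0}$ be the value of $W$ at the moment (\ref{trap}). At all later
times, as long as $y\leq\bar{y}$,
\begin{equation}
y\geq W\geq W_{0}>0.  \label{gap}
\end{equation}

\subsection{Force below the threshold\label{below}}

Let $b_{\max}<1$ and $f\leq\alpha<\alpha_{\ast}$, and suppose that the
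worldline is fine-tuned. By (\ref{equiv}) we can take $\eta<\eta_{1}<1$. As
$\Gamma\geq1$, the condition $X\rightarrow0$ implies $y\rightarrow0$. Thus
$y\leq1$ and $v\leq v_{\ast}$ on a final part of the worldline.

Since $v\rightarrow0$, this part contains a moment with $\dot{v}<0$, that is
$\psi>0$. At this moment (\ref{trap}) holds. Then (\ref{gap}) contradicts
$y\rightarrow0$, so no such worldline exists.

If $b_{\max}=1$, the same proof applies to worldlines with bounded $\Gamma$.
For them $z$ stays away from $1$, and the maximum in (\ref{eta}) over the
remaining range is again less than $1$.

\subsection{Force above the threshold\label{above}}

Let $q\geq2$. Consider the worldline with constant $\theta=\theta_{0}$,
constant $L$ and constant $\psi=\psi_{0}>0$, taking $L=0$ if it lies on the
axis. By (\ref{X}) it is fine-tuned. From (\ref{w})--(\ref{psi}) we find
$a^{(\varphi)}=0$ and
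\begin{equation}
f=(\lambda\Gamma^{2}-\mu j^{2})\cosh\psi_{0}-\beta j\Gamma,\qquad
a^{(\theta)}\rightarrow\frac{\Gamma^{2}}{2}D_{\theta}\ln\Phi,\qquad
\Phi=\kappa_{p}\left(1+\frac{L^{2}}{g_{\varphi H}}\right),  \label{ex}
\end{equation}
where the arrow denotes the horizon limit. By (\ref{reg}), $\beta$ is bounded,
so all frame components of the acceleration are bounded.

For an ultraextremal horizon, $L=0$ gives $f\rightarrow0$. For an extremal
one, choose the sign of $L$ so that $\beta j\geq0$ on the horizon, and let $z$
be the horizon value of $|j|/\Gamma$. Then
\begin{equation}
f\rightarrow\lambda_{H}\,\frac{\cosh\psi_{0}-bz}{1-z^{2}}.
\end{equation}
If $b(\theta_{0})\leq1$, Eq. (\ref{inf}) shows that this limit can be made as
close to $\mathcal{A}(\theta_{0})$ as we wish. If $b(\theta_{0})>1$, it
vanishes for $\cosh\psi_{0}=bz>1$. Together with Section \ref{below}, this
proves the main result.

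\textbf{Statement 2.} \textit{Consider a regular horizon, with
$b_{\max}\neq1$ if it is extremal. For $0\leq\alpha<\alpha_{\ast}$ there is no
fine-tuned worldline with $f\leq\alpha$, whatever the other components of the
force. For $\alpha>\alpha_{\ast}$ there is a fine-tuned worldline with
$|f|\leq\alpha$ and bounded $|a|$. If $b_{\max}=1$, the same is true among
worldlines with bounded $\Gamma$.}

The proof also applies to motion confined to a closed set of polar angles. The
minimum of $\mathcal{A}$ and the maximum of $b$ are then taken over that set.

\subsection{Total acceleration\label{total}}

Since $|f|\leq|a|$, the nonexistence part of Statement 2 holds for
$|a|\leq\alpha$ as well. By (\ref{norm}), the existence part also holds for
$|a|\leq\alpha$ whenever we can arrange $a^{(\theta)}\rightarrow0$. This is
possible in the following cases.

(i) The horizon is ultraextremal, or it is extremal with $b\equiv0$. Take
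$L=0$ and $\theta_{0}$ at a maximum of $\kappa_{p}$. In the extremal case this
is a minimum of $\mathcal{A}=\lambda_{H}\propto\kappa_{p}^{-1/2}$.

(ii) The horizon is extremal and $b_{\max}>1$. At fixed $L$ we have
$bz=|\omega_{k}L|/\sqrt{\Phi}$, and for large $|L|$ this exceeds $1$
somewhere. It then exceeds $1$ at the minimum of $\Phi$, which lies off the
axis. Take $\theta_{0}$ at this minimum.

(iii) The horizon is extremal, $b_{\max}<1$, and $\mathcal{A}$ attains its
minimum on the axis or on the equator of a reflection-symmetric metric. There
$a^{(\theta)}=0$ by symmetry.

\section{Particular cases\label{particular}}

Consider the extremal Kerr-Newman metric with $0\leq\chi=J/M^{2}\leq1$. In
units $M=1$ we have $r=1+v$, $g_{\theta}=\rho^{2}$ and
\begin{gather}
N=\frac{\rho v}{\Sigma},\qquad A=\frac{v^{2}}{\rho^{2}},\qquad
g_{\varphi}=\frac{\Sigma^{2}\sin^{2}\theta}{\rho^{2}},\qquad
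\omega=\frac{\chi(r^{2}+\chi^{2}-v^{2})}{\Sigma^{2}}, \\
\rho^{2}=r^{2}+\chi^{2}\cos^{2}\theta,\qquad
\Sigma^{2}=(r^{2}+\chi^{2})^{2}-\chi^{2}v^{2}\sin^{2}\theta .  \notag
\end{gather}
Any Lorentz force is counted as part of the acceleration. Conditions
(\ref{reg}) hold with $p=q=2$, $k=1$, and
\begin{equation}
\lambda_{H}=\frac{1}{\rho_{H}},\qquad b=\frac{2\chi\sin\theta}{\rho_{H}^{2}},
\qquad b_{\max}=2\chi .  \label{kn}
\end{equation}
On the equator we also need the first corrections. With
$\mu_{1}=(1-\chi^{2})/(1+\chi^{2})$,
\begin{equation}
\mu=\mu_{1}v+O(v^{2}),\qquad \lambda=\frac1r-\mu,\qquad
\beta=2\chi\left(1-\frac{1+2\chi^{2}}{1+\chi^{2}}v\right)+O(v^{2}).
\end{equation}
For $z=j/\Gamma$, Eq. (\ref{fc}) then gives
\begin{equation}
(1-z^{2})f_{c}=1-2\chi z-c(z)v+O(v^{2}),\qquad
c(z)=1+\mu_{1}(1+z^{2})-2\chi z\,\frac{1+2\chi^{2}}{1+\chi^{2}}.
\label{fckn}
\end{equation}

\subsection{Slow rotation, $\chi<1/2$}

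Put $\xi=\rho_{H}^{2}\in[1,1+\chi^{2}]$ and
$T=\xi\sqrt{1-b^{2}}=\sqrt{\xi^{2}+4\xi-4-4\chi^{2}}$. Then $0<T\leq\xi$ and
$2\mathcal{A}=\xi^{-3/2}(\xi+T)$. Hence
\begin{equation}
2\xi^{5/2}\frac{d\mathcal{A}}{d\xi}
=\xi+\frac{\xi(\xi+2)}{T}-\frac32(\xi+T)\geq2-\xi>0.
\end{equation}
So $\mathcal{A}$ is smallest on the equator. Restoring $M$,
\begin{equation}
\alpha_{\ast}=\frac{1+\sqrt{1-4\chi^{2}}}{2M}.  \label{akn}
\end{equation}

Let $L_{\ast}$ be the constant angular momentum for which $f_{c}=\alpha_{\ast}$
on the equator of the horizon, and let $z_{\ast}$ be the corresponding value
of $z$. As $\partial f_{c}/\partial z=0$ there, Eq. (\ref{fckn}) gives, at
fixed $L=L_{\ast}$,
\begin{equation}
f_{c}=\alpha_{\ast}-c_{1}v+O(v^{2}),\qquad c_{1}>0.  \label{slope}
\end{equation}
Indeed, $c_{1}=c(z_{\ast})/(1-z_{\ast}^{2})$, and $2\chi z_{\ast}<1$ implies
$c(z_{\ast})>(1-2\chi^{2})/(1+\chi^{2})>0$. For the constant force
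$f=\alpha_{\ast}$ we therefore have $I(v)>0$. By Statement 1 the threshold is
attained.

\textbf{Statement 3.} \textit{In the extremal Kerr-Newman metric with
$\chi<1/2$, a fine-tuned worldline with $|a|\leq\alpha$ exists if and only if
$\alpha\geq(1+\sqrt{1-4\chi^{2}})/2M$.}

\subsection{The borderline value $\chi=1/2$\label{border}}

For bounded $\Gamma$ the threshold is $1/2M$. Without this restriction it is
zero, as we now show.

Here $c(1)=1$. By (\ref{fckn}) and the implicit function theorem, the equation
$f_{c}=0$ has a smooth solution $z=1-v+O(v^{2})$. Choose the corresponding
$L(v)$ on the equator, so that $\Gamma\simeq(2v)^{-1/2}$ and
$dL/dv=O(v^{-3/2})$, and put $\psi=v$. Then $\dot{v}=O(v^{3/2})$ and
$a^{(\varphi)}=O(1)$, while
\begin{equation}
f=(\lambda\Gamma^{2}-\mu j^{2})(\cosh\psi-1)-\Gamma\dot{\psi}=O(v).
\end{equation}
By (\ref{norm}), $|a|=O(v^{1/2})$. At the same time $X$ is of order $v^{1/2}$,
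so the worldline is fine-tuned. Its angular momentum diverges, which places it
outside the expansions of \cite{force23,oz24}.

\subsection{Fast rotation, $\chi>1/2$}

Now $\alpha_{\ast}=0$, in agreement with the existence of fine-tuned
geodesics. For the Kerr metric, $b>1$ means $\sin\theta>\sqrt{3}-1$, which is
the collision belt of Harada and Kimura \cite{hk}. In the polar caps, Eqs.
(\ref{thr}) and (\ref{kn}) give the radial force needed at each latitude. At
the poles it is $1/(\sqrt{2}M)$.

\section{Different types of particles\label{types}}

\subsection{Near-fine-tuned particles and the collision energy}

For two colliding particles,
$E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}+2m_{1}m_{2}\gamma$, where
\begin{equation}
\gamma=\Gamma_{1}\Gamma_{2}\cosh(\psi_{1}-\psi_{2})-w_{1}w_{2}-j_{1}j_{2}
\leq2\Gamma_{1}\Gamma_{2}e^{|\psi_{1}-\psi_{2}|}.  \label{gamma}
\end{equation}
If a particle of Section \ref{above} meets a free particle with $X\neq0$ on
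the horizon, $\gamma$ grows as $1/N$. This is the BSW effect. Below the
threshold one might still hope to get unbounded $\gamma$ from a sequence of
near-fine-tuned particles. We show that this fails.

Let $q\leq2$ and $b_{\max}<1$. Fix finite $X_{0}>0$ and $\bar{\alpha}$, and
then a small $v_{0}>0$ that depends only on them and on the metric. Consider
all worldlines with $|a|\leq\alpha\leq\bar{\alpha}$ that start at $v=v_{0}$
with $X\leq X_{0}$ and stay in $0<v\leq v_{0}$. Let $\gamma_{\max}(\alpha)$ be
the supremum of $\gamma$ over all collisions between them, including head-on
ones. The constants below depend neither on the worldline nor on $\alpha$.

\textit{Upper bound on $y$.} Put $\bar{y}=2+X_{0}/\min\sqrt{K}$ and take
$v_{0}\leq1$. Then $y\leq\bar{y}-1$ at the start. The same holds whenever
$\psi=0$, since there $y=x$. Equations (\ref{red}) give
$y^{\prime}=(h-R)x^{\prime}$, and $|h|\leq H$ for a constant $H$.

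On an interval where $\psi$ has a fixed sign, $v$ is monotonic. If
$y\leq\bar{y}$ on such an interval, then by (\ref{R}) $y$ changes by at most
\begin{equation}
Hv_{0}^{p/2}+\tfrac{p}{2}C_{1}\bar{y}v_{0}.
\end{equation}
We choose $v_{0}$ so that this is less than $1$. Then $y$ can never reach
$\bar{y}$.

\textit{Upper bound on $\Gamma$.} Put $d=(1-b_{\max})/2$. Note that
$\lambda_{0}$ is bounded away from zero. For small $v_{0}$ and a large
constant $\Gamma_{c}$, Eqs. (\ref{red}) and (\ref{R}) give
$\psi^{\prime}\geq d\cosh\psi$ whenever $\Gamma\geq\Gamma_{c}$. An interval on
which $\Gamma\geq\Gamma_{c}$ therefore has $\sigma$-length at most $\pi/d$. On
it $\psi$ changes sign at most once, so the total variation of $v$ is at most
$2v_{0}$.

Now estimate the terms of (\ref{Gam}). The projection of $(0,0,w,j)$
orthogonal to $u$ has norm $\Gamma\sqrt{\Gamma^{2}-1}$, so the first term is
at most $|a|$ in modulus. Next, $\nu w=d\ln\sqrt{K}/d\tau+O(|\dot{v}|)$. The
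third term is $O(|\dot{v}|)$, and the last one is $O(\Gamma(y+y^{2}))$. Since
$d\tau\leq\Gamma d\tau=d\sigma/\lambda_{0}$, we get
\begin{equation}
|d\ln(\Gamma\sqrt{K})|\leq C\,(d\sigma+|dv|).
\end{equation}
Thus $\Gamma$ changes by a bounded factor on each such interval. Each maximal
interval begins either with $\Gamma=\Gamma_{c}$ or at the starting point,
where $\Gamma\leq X_{0}/N$. Hence $\Gamma$ is uniformly bounded. So far we
have not used $\alpha<\alpha_{\ast}$.

\textit{Upper bound on $\gamma$.} Let $\alpha<\alpha_{\ast}$, put
$\eta_{1}=(1+\eta)/2$, and choose $v_{\ast}\leq v_{0}$ according to
(\ref{vstar}). Write $x_{\ast}=v_{\ast}^{p/2}$. For a collision at
$v\geq v_{\ast}$,
\begin{equation}
e^{|\psi_{1}-\psi_{2}|}\leq4\cosh\psi_{1}\cosh\psi_{2}
\leq4\bar{y}^{2}/x_{\ast}^{2}.
\end{equation}
For a collision at $v<v_{\ast}$, each particle satisfied (\ref{trap}) when it
last crossed $v=v_{\ast}$. So both have $\psi\geq0$ and, by (\ref{gap}),
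$y\geq x_{\ast}(1-\eta_{1})e^{-p/2}$. Then
$e^{|\psi_{1}-\psi_{2}|}\leq2\bar{y}/\min(y_{1},y_{2})$. With (\ref{gamma}),
the two cases give
\begin{equation}
\gamma_{\max}\leq C\max\left\{\frac{1}{x_{\ast}^{2}},\
\frac{1}{x_{\ast}(1-\eta)}\right\}<\infty .  \label{gmax}
\end{equation}

For $p=q=2$ take $\bar{\alpha}=\alpha_{\ast}$ and put
$\epsilon=\alpha_{\ast}-\alpha$. By (\ref{eta}), $\eta$ is a convex function
of $\alpha$, with $\eta(0)=b_{\max}$ and $\eta(\alpha_{\ast})=1$. Hence
$1-\eta\geq(1-b_{\max})\epsilon/\alpha_{\ast}$. Condition (\ref{vstar}) holds
if $\delta(v_{\ast})+C_{1}v_{\ast}\leq(1-\eta)/2$. As $\delta=O(v)$, we can
take $x_{\ast}=v_{\ast}$ proportional to $\epsilon$. Then (\ref{gmax}) gives
$\gamma_{\max}\leq C\epsilon^{-2}$.

\textit{Lower bound on $\gamma_{\max}$.} Let $p=q=2$. Suppose that the metric
is reflection-symmetric and that (\ref{slope}) holds on its equator for some
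constant $L_{\ast}$. Let particle 1 move there with $L=L_{\ast}$ and
$f=\alpha$, so that $|a|=\alpha$. For small $v_{0}$ we have
$f-f_{c}\geq-\epsilon+c_{1}v/2$. This bound is negative only for
$v<2\epsilon/c_{1}$, and the weight in (\ref{I}) is bounded. Hence
$I(v)\geq-C_{2}\epsilon^{2}$ for a constant $C_{2}>0$.

The choice $Z_{H}=2C_{2}\epsilon^{2}$ makes $Z$ positive on $[0,v_{0}]$. At
the starting point $X=O(v_{0})+O(\epsilon^{2})$, which is less than $X_{0}$
for small $v_{0}$ and $\epsilon$. Let particle 2 fall freely in the same plane
with $L=0$ and $X=X_{0}$. A shift in $t$ and $\varphi$ makes the two
worldlines meet at any chosen radius. As this radius tends to $r_{h}$,
\begin{equation}
\gamma\rightarrow\frac{\Gamma_{1}}{2}
\left(\frac{X_{0}}{Z_{H}}+\frac{Z_{H}}{X_{0}}\right)
\geq\frac{X_{0}}{4C_{2}\epsilon^{2}}.
\end{equation}

\textbf{Statement 4.} \textit{For a nonextremal horizon, or an extremal one
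with $b_{\max}<1$, $\gamma_{\max}(\alpha)$ is finite for every
$\alpha<\alpha_{\ast}$. If $p=q=2$, it is at most
$C(\alpha_{\ast}-\alpha)^{-2}$. For the extremal Kerr-Newman metric with
$\chi<1/2$ this order is exact: as $\alpha\rightarrow\alpha_{\ast}$, the
largest $E_{c.m.}$ lies between two positive multiples of
$(\alpha_{\ast}-\alpha)^{-1}$.}

This is compatible with the nonextremal scenarios of \cite{gp,tz14,zas-jetp}.
Our bound depends on $\alpha$, and it concerns particles delivered from a
fixed distance. It does not apply to particles produced or scattered
arbitrarily close to the horizon.

\subsection{Subcritical particles}

Consider any fine-tuned worldline with bounded $|a|$ near an extremal horizon
with $b_{\max}<1$. Take $\eta_{1}>\max(\eta,1)$. At late times (\ref{trap})
cannot hold, since (\ref{gap}) would contradict $y\rightarrow0$. This bounds
$\psi$ from above.

There are arbitrarily late moments with $\psi>0$. After such a moment,
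(\ref{ineq}) prevents $\psi$ from falling below
$-\operatorname{arccosh}\eta_{1}$. The bound on $\Gamma$ obtained above also
applies, because $y$ is bounded. By (\ref{X}), both $X/N$ and $|\dot{v}|/v$
are bounded.

\textbf{Statement 5.} \textit{Near an extremal horizon with $b_{\max}<1$,
every fine-tuned particle with bounded proper acceleration has $X$ of the same
order as $N$ and needs infinite proper time to reach the horizon.}

Thus subcritical particles, for which $X/N\rightarrow\infty$, do not exist
there. This removes the power-law assumption from the corresponding
conclusions of \cite{force23,oz24}. Section \ref{border} shows that the
condition on $b_{\max}$ cannot be omitted.

\subsection{Particles with negative energy}

Assume that $\omega_{H}>0$ and $\partial_{r}\omega\leq0$ near the horizon, as
in the rotating Kerr-Newman metric. If $E\leq0$, then $\omega L=E-X<0$ and
$\beta j\leq0$. For $f\leq\alpha$, Eq. (\ref{red}) gives
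$h\leq\alpha/\lambda_{0}$. Sections \ref{mono} and \ref{below} therefore apply
with $\eta=\alpha/\min\lambda_{H}$, for any value of $b_{\max}$. They exclude
fine-tuned worldlines with $E\leq0$ when $\alpha<\min\lambda_{H}$.

Conversely, let $q\geq2$. In (\ref{ex}) take $\theta_{0}$ off the axis and
close to a maximum of $\kappa_{p}$, and then take $L<0$ and $\psi_{0}$ small.
The limit of $a^{(\theta)}$ is then as small as we wish, and the limit of $f$
is as close to $\min\lambda_{H}$ as we wish. Meanwhile
$E\rightarrow\omega_{H}L<0$.

\textbf{Statement 6.} \textit{Fine-tuned worldlines with $E<0$ and
$|a|\leq\alpha$ exist for $\alpha>\min_{\theta}\lambda_{H}$ and do not exist
for $\alpha<\min_{\theta}\lambda_{H}$. For the extremal Kerr-Newman metric
with $\chi>0$ this threshold is $1/(M\sqrt{1+\chi^{2}})$. For equatorial
motion it is $1/M$.}

So the prohibition found in \cite{oz24} for free particles persists up to a
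finite acceleration and fails beyond it.

\section{Analysis for different types of horizons\label{horizons}}

The results are collected in Table \ref{tab}. At a nonextremal horizon no
bounded force produces a fine-tuned particle. At an ultraextremal one an
arbitrarily weak force does. For power-law trajectories this contrast was
already seen in \cite{force23}, and it now holds for all worldlines.

A finite positive threshold occurs only at extremal horizons. As $b$ grows
from $0$ to $1$, rotation lowers the required radial force from $\lambda_{H}$
to $\lambda_{H}/2$. Once $b>1$, the threshold vanishes.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Horizon & Threshold for $f$ & Threshold for $|a|$ with $E<0$ \\ \hline
Nonextremal & $\infty$ & $\infty$ \\ \hline
Extremal, $b_{\max}<1$ &
$\min_{\theta}\frac12\lambda_{H}(1+\sqrt{1-b^{2}})$ &
$\min_{\theta}\lambda_{H}$ \\ \hline
Extremal, $b_{\max}>1$ & $0$ & $\min_{\theta}\lambda_{H}$ \\ \hline
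Ultraextremal & $0$ & $0$ \\ \hline
\end{tabular}
\caption{Infimum of the force per unit mass for which fine-tuned worldlines
exist. The last column assumes $\omega_{H}>0$ and $\partial_{r}\omega\leq0$.}
\label{tab}
\end{table}

\section{Conclusions}

Whether a bounded force can produce a fine-tuned particle is decided by two
functions on the horizon, $\lambda_{H}$ and $b$. No time dependence of the
force, radial oscillation or motion in latitude lowers the threshold
(\ref{thr}). Below it, collisions of particles sent in from a fixed distance
have uniformly bounded energy. For slowly rotating extremal Kerr-Newman black
holes we found the exact order in which this bound diverges. Negative-energy
fine-tuned particles have a threshold of their own.

Two cases are not settled in general. If $b_{\max}=1$ and $\Gamma$ may
diverge, we have found the threshold only for the Kerr-Newman metric. If
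$0<b_{\max}<1$ and the minimum of $\mathcal{A}$ lies away from the axis and
from a plane of symmetry, $\alpha_{\ast}$ is exact for the radial force, but
for the total acceleration we have proved only that it is a lower bound. All
results refer to test particles, with no limit on the duration of the force.

\end{document}
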